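\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\sS{\mathsf S}
\newcommand\sI{\mathsf I}
\newcommand\sR{\mathsf R}
\newcommand\nS{n_{\sS}}
\newcommand\lI{\ell_{\sI}}
\newcommand\lR{\ell_{\sR}}
\newcommand\Ro{\mathcal R_0}
\newcommand\cZ{\mathcal Z}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
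\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\one{\mathbf 1}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}

\title[Concentration and fluctuations of a near-critical SIR epidemic]
{Concentration and fluctuations of a near-critical SIR epidemic
on a random graph with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60F05, 92D30}
\keywords{SIR epidemic, configuration model, critical window, central limit theorem, giant component}

\begin{document}

\begin{abstract}
We study the final size of an SIR epidemic on a random graph with given degrees, from the edge of the critical window to the strictly supercritical regime. Janson, Luczak, Windridge and House proved a near-critical law of large numbers for degrees with a uniformly integrable third moment. In the configuration model, we replace this by a bound on the mean degree, and we allow non-exponential infectious periods. We give a necessary and sufficient condition for the law of large numbers when $\Ro\ge1$, and we find the probability of a large outbreak and the limit law of its fluctuations. The limit theorems also hold for the simple graph if the second moment is bounded.

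As a consequence, we answer a question of van der Hofstad, Janson and Luczak on the barely supercritical giant component. Its size is asymptotically normal exactly when an explicit Lindeberg condition holds. This covers bounded third moments and power laws, but in general the limit can be Poisson.
\end{abstract}

\maketitle

\section{Introduction}

When a pathogen adapts to a new host, or when immunity to an old one declines, the basic reproductive ratio $\Ro$ may rise slowly through 1. Outbreaks at this stage are sensitive to chance, and especially to the few individuals with very many contacts. One would like to know when their size can be predicted, and how accurately.

We consider this problem for the susceptible-infective-recovered (SIR) model. The population is a random graph on $n$ vertices in which every vertex has a prescribed degree. An infective vertex may pass the disease to its neighbours until it recovers, and is immune afterwards. The \emph{final size} is the number of susceptibles that are ever infected.

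Under homogeneous mixing, the critical window was described by Martin-L\"of \cite{ML}. For given degrees, a law of large numbers away from criticality is proved in \cite{JLW}. Janson, Luczak, Windridge and House \cite{JLWH} treated the range $n^{-1/3}\ll\Ro-1\ll1$. They found the probability of a large outbreak, and its size to first order, for exponential infectious periods and susceptible degrees with a uniformly integrable third moment. Ball \cite{Ball} proved a central limit theorem for the final size, for bounded degrees and away from criticality. For critical heavy-tailed epidemics, see Clancy \cite{Clancy}.

More is known without recoveries, when the problem is that of the giant component. Van der Hofstad, Janson and Luczak \cite{HJL} found its barely supercritical size to first order, assuming a bounded second moment. Dhara, van der Hofstad and van Leeuwaarden \cite{DHL} treated percolation for a class of degree sequences with infinite variance. Asymptotic normality was proved by Riordan \cite{Riordan} near criticality for bounded degrees, and by Barbour and R\"ollin \cite{BR} and Janson \cite{JansonCLT} in the strictly supercritical case. Whether it holds in the setting of \cite{HJL} is asked in that paper. Non-Gaussian limits in inhomogeneous networks are studied by Nogawa and Hasegawa \cite{NH}.

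Roughly, our results are as follows. Let $\theta$ be the predicted probability that a given contact of a susceptible brings infection to it. Let $H$ be the total degree of the initial infectives and of the susceptibles that receive the infection at least twice. If $\theta H$ is large, and no single infectious period has much influence, then an outbreak is either negligible or close to its predicted size. For $\Ro\ge1$ both conditions are necessary. The error in the prediction behaves like an explicit sum of independent terms, one for each vertex. These statements need no moment condition beyond a bounded mean degree, and they hold both near and away from criticality. We do not consider limit laws inside the critical window.

We expose the graph with independent clocks on the half-edges, as in Janson and Luczak \cite{JL}, and we colour the transmitting half-edges in advance, as in \cite{JLWH,Ball}. As in \cite{Riordan,Ball}, the fluctuations come from linearising a hitting time. Three further arguments let us dispense with moment conditions. The early phase is bounded below by a process that is linear in the clocks. The dependence between the exploration and the clocks is removed by adding a conditionally Gaussian term, whose characteristic function we then divide out. Finally, we reach simple graphs by inclusion--exclusion over loops and multiple edges, a variant of the moment approach of \cite{JansonCLT}.

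Section~\ref{s:results} contains the assumptions and results. Sections~\ref{s:size}, \ref{s:converse} and \ref{s:clt} prove the three theorems for the multigraph, and Section~\ref{s:simple} treats the simple graph. Appendix~\ref{s:giant} concerns the giant component.

\section{Model, notation, assumptions and results}\label{s:results}

Let $d_1,\dots,d_n$ be positive integers with even sum $\ell$. (Isolated vertices play no role.) Give vertex $i$ a set of $d_i$ half-edges, and let $G^*$ be the multigraph formed by a uniformly random matching of all half-edges. Let $G$ be $G^*$ conditioned on being simple.

The vertices are divided into deterministic sets $\sS$, $\sI$ and $\sR$ of initially susceptible, infective and recovered vertices. Let $\lI$ and $\lR$ be the total degrees of $\sI$ and $\sR$. Let $\nS:=|\sS|$, and let $n_{\sS,k}$ count the vertices of degree $k$ in $\sS$. We write $\sum_{\sS}$ for $\sum_{i\in\sS}$, and put $\Delta:=\max_{i\in\sS\cup\sI}d_i$.

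Each vertex $i$ has an independent copy $P_i$ of a random variable $P\in(0,1]$. If $i$ is ever infective, it transmits along each of its edges independently with probability $P_i$. For contact rate $\beta$ and infectious period $\mathcal I$ we have $P=1-e^{-\beta\mathcal I}$. The \emph{Markov case}, studied in \cite{JLWH}, is that of $\mathcal I$ exponential with rate $\rho\ge0$. Let $\cZ$ be the final size, and let
\[
\pi:=\E P,\qquad \Ro:=\frac{\pi}{\ell}\sum_{\sS}d_i(d_i-1).
\]
All these objects may depend on $n$, and limits are as $n\to\infty$. The notation $\op$, $\Op$ and w.h.p.\ has its usual meaning. An estimate holds \emph{on} an event if it holds after multiplication by the indicator of that event.

Our standing assumptions are the following.
\begin{enumerate}
\item[(D1)] $\ell=O(\nS)$.
\item[(D2)] $\limsup\pi(\ell-n_{\sS,1}-\lR)/\ell<1$.
\item[(D3)] $(P/\pi)^2$ is uniformly integrable, and $\pi/P=\Op(1)$.
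\end{enumerate}
Condition (D2) says that a positive fraction of the contacts are dead ends; it holds whenever $\limsup\pi<1$. Condition (D3) holds in the Markov case for all rates. It also holds, for all $\beta$, if $\mathcal I$ is a fixed positive random variable with finite variance.

Let $\psi_i(u):=1-(1-u)^{d_i-1}$ and
\begin{equation}\label{f}
f(u):=\lI+\sum_{\sS}d_i\psi_i(u)-\ell u/\pi,\qquad 0\le u\le1.
\end{equation}
This function is concave, and $f(1)<0$ by (D2). Let $\theta$ be its largest zero. We always have $\lI\ge1$ or $\Ro>1$, so $\theta>0$. Put $q_i:=1-(1-\theta)^{d_i}$ on $\sS$, $q_i:=1$ on $\sI$ and $q_i:=0$ on $\sR$. Define $z(u):=\sum_{\sS}(1-(1-u)^{d_i})$ and
\begin{align}
z&:=z(\theta)=\sum_{\sS}q_i,\\
H&:=-\theta f'(\theta)=\lI+\sum_{\sS}d_i\P\bigl(\Bin(d_i-1,\theta)\ge2\bigr),\label{H}\\
\sigma^2&:=\ell\theta+\sum_i d_i^2\bigl(\pi^2q_i(1-q_i)+q_i\Var P\bigr).
\end{align}
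The two conditions described in the introduction are:
\begin{enumerate}
\item[(D4)] $\theta H\to\infty$.
\item[(D5)] $\Delta^2\Var P=o(\pi^2H^2)$.
\end{enumerate}
For the simple graph $G$ we also assume:
\begin{enumerate}
\item[(G)] $\sum_i d_i^2=O(\ell)$ and $\liminf\Ro>0$.
\end{enumerate}

\begin{theorem}\label{t:size}
Suppose that $\lI\ge1$ and that \textup{(D1)--(D5)} hold. Let $\cL:=\{\cZ>z/2\}$. The following hold for $G^*$, and under \textup{(G)} also for $G$.
\begin{enumerate}
\item[(i)] On $\cL$,
\[
\cZ/z=1+\Op\bigl(\sigma/(\pi H)\bigr)=1+\op(1),
\]
and any deterministic set $\sS'\subseteq\sS$ contains $\sum_{\sS'}q_i+\op(z)$ vertices that get infected. On the complement of $\cL$, $\cZ=\Op(\ell/H)=\op(z)$.
\item[(ii)] If $\theta\lI\to\infty$, then $\cL$ holds w.h.p.
\item[(iii)] If $\theta\lI=O(1)$, let $\zeta$ be the largest root in $[0,1]$ of $\ell\zeta=\sum_{\sS}d_i\E\psi_i(P\zeta)$. Then $c\,\theta/\pi\le\zeta\le\theta/\pi$ for a constant $c>0$ and large $n$, and
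\begin{equation}\label{prob}
1-\P(\cL)=\prod_{i\in\sI}\E(1-P\zeta)^{d_i}+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem shows that the conditions are sharp.

\begin{theorem}\label{t:converse}
Suppose that $\lI\ge1$, $\Ro\ge1$, $z\to\infty$, and that \textup{(D1)--(D3)} hold. Then, on $G^*$, $\cZ/z\pto1$ if and only if $\theta\lI\to\infty$ and \textup{(D5)} holds.
\end{theorem}

To describe the fluctuations, take the following variables, independently for different vertices. Let $B_i\sim\Bin(d_i,\theta)$ be independent of $P_i$. Let $J_i:=\one\{B_i\ge1\}$ on $\sS$, $J_i:=1$ on $\sI$ and $J_i:=0$ on $\sR$. Given these, let $Q_i\sim\Bin(J_i(d_i-B_i),P_i)$. Define
\begin{align}
\kappa&:=\frac{\theta z'(\theta)}{(1-\theta)\pi H},&
\xi_i&:=J_i\one\{i\in\sS\}+\kappa\bigl(Q_i-(1-\theta)B_i\bigr),\\
v&:=\kappa^2\ell\theta^2(1-\theta)(2-\theta),&
s^2&:=\sum_i\Var\xi_i-v.
\end{align}
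Let also $\eta_i:=d_iP_i(J_i-\theta)\one\{i\notin\sR\}$ and $\bar\eta_i:=\eta_i-\E\eta_i$. We exclude one degenerate case.
\begin{enumerate}
\item[(D6)] $\liminf\bigl(\theta+(1-\pi)+|\kappa-1|\bigr)>0$.
\end{enumerate}

\begin{theorem}\label{t:clt}
Suppose that $\lI\ge1$, that \textup{(D1)--(D6)} hold, and that $\liminf\P(\cL)>0$. The following hold for $G^*$, and under \textup{(G)} also for $G$.
\begin{enumerate}
\item[(i)] We have $s\asymp\kappa\sigma$ and, for each real $t$,
\begin{equation}\label{cf}
\E\bigl[e^{\ii t(\cZ-z)/s}\bigm|\cL\bigr]
=e^{t^2v/(2s^2)}\prod_i\E e^{\ii t(\xi_i-\E\xi_i)/s}+o(1).
\end{equation}
If $\theta\to0$, then $v=o(s^2)$.
\item[(ii)] Suppose also that $\pi\max_id_i=o(\ell\theta)$. If
\begin{equation}\label{lind}
\sum_i\E\bigl[\bar\eta_i^2;\,|\bar\eta_i|>\delta\sigma\bigr]=o(\sigma^2)\qquad\text{for every }\delta>0,
\end{equation}
then, conditionally on $\cL$, $(\cZ-z)/s\dto N(0,1)$. In the Markov case, \eqref{lind} is also necessary for this convergence.
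\end{enumerate}
\end{theorem}

\begin{remark}\label{r:auto}
The extra hypothesis in (ii) is automatic if $\max_id_i=O(\sqrt\ell)$, since $\ell\theta^2\ge\pi\theta H$ by \eqref{basic} below. Condition \eqref{lind} holds if $\Delta=o(\sigma)$.
\end{remark}

\begin{remark}
Some restriction like (G) is needed for the simple graph. Take $k=\lfloor\log m\rfloor$ vertices of degree $m$ and $km$ vertices of degree 1. Let $P\equiv\pi=k^{-2}$, let one vertex of degree $m$ be infective, and let all others be susceptible. Then $\theta\sim\pi/2$, $z\sim\pi km/2$, and $\cZ/z\pto1$ on $G^*$. In a simple graph, w.h.p.\ no other vertex of degree $m$ is infected, so $\cZ=\Op(\pi m)=\op(z)$.
\end{remark}

\subsection{Uniformly integrable third moments}
The setting of \cite{JLWH} is the Markov case with the following properties. The degree $D_n$ of a random susceptible converges in distribution to some $D$ with $\P(D\ge3)>0$, and $D_n^3$ is uniformly integrable. Further, $\sum_id_i^2=O(n)$, $\nS\asymp n$ and $\lI=o(n)$. The number $\alpha:=(\Ro-1)\ell/(\pi\nS)$ satisfies $\alpha\to0$ and $n\alpha^3\to\infty$. Finally, $\max_{\sI}d_i=o(\lI+n\alpha^2)$. Let $\lambda:=\E D$, $\lambda_3:=\E D(D-1)(D-2)$ and $a:=(\alpha^2+2\lambda_3\lI/\nS)^{1/2}$.

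\begin{corollary}
In this setting \textup{(D1)--(D6)} and \textup{(G)} hold, and
\[
\theta\sim(\alpha+a)/\lambda_3,\qquad z\sim\lambda\nS\theta.
\]
If also $\sum_{\sI}d_i^2=o(n\theta)$ and $\liminf\P(\cL)>0$, then conditionally on $\cL$,
\[
\frac{\cZ-z}{s}\dto N(0,1),\qquad s^2\sim\frac{2\lambda^2\lambda_3\nS\theta}{(1+\pi)a^2}.
\]
\end{corollary}

Thus Theorem~\ref{t:size}(i) contains the main theorem of \cite{JLWH}; for the degrees of the infected vertices, let $\sS'$ consist of the vertices of one degree. Moreover, \eqref{prob} holds for $G$ without the additional conditions on $\sI$ and $\sR$ used in \cite{JLWH}.

\begin{proof}
Conditions (D1), (D3) and (G) are clear, and $\pi\asymp1$. If (D2) failed, then along a subsequence $\pi\to1$ and $n_{\sS,1}+\lR=o(\ell)$, and $\Ro\to1$ would force $D\equiv2$.

As $u\to0$, uniform integrability gives $f'(u)=\nS(\alpha-(1+o(1))\lambda_3u)$. This yields the asymptotics of $\theta$ and $z$, and also $H\sim\nS a\theta$ and $\kappa\sim\lambda/(\pi a)\to\infty$. In particular $H\ge c(\lI+n\alpha^2)$ for some $c>0$. Since susceptible degrees are $o(n^{1/3})$, (D4)--(D6) follow.

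Under the additional assumption, $\Delta=o(\sqrt{n\theta})=o(\sigma)$, so Theorem~\ref{t:clt}(ii) applies. Let $Y_i'\sim\Bin(d_i-1,P_i)$ on $\sS$, and $Y_i'=0$ elsewhere. For $i\in\sS$, $\Var\xi_i/(\kappa^2\theta d_i)$ is $\E(Y_i'-1)^2+o(1)$ if $d_i$ is bounded, and is always $O(d_i^2)$. It is $1+o(1)$ on $\sR$, and $\sI$ contributes $o(\kappa^2n\theta)$ in total. Hence
\[
s^2\sim\kappa^2\theta\sum_id_i\E(Y_i'-1)^2\sim\kappa^2\theta\,\nS\lambda_3\E P^2,
\]
and $\E P^2=2\pi^2/(1+\pi)$.
\end{proof}

\section{Proof of Theorem \ref{t:size}}\label{s:size}

We work with $G^*$ until Section~\ref{s:simple}. We assume (D1)--(D3) throughout, take $n$ large, and pass to subsequences when convenient. The letters $c$ and $C$ denote positive constants. Note that $\E P^2\le C\pi^2$.

\subsection{Preliminary estimates}
Fix $c_0\in(0,\frac12]$ with $\pi(\ell-n_{\sS,1}-\lR)\le(1-c_0)\ell$. The equation $f(\theta)=0$ reads
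\begin{equation}\label{root}
\ell\theta=\pi\lI+\pi\sum_{\sS}d_i\psi_i(\theta).
\end{equation}
Since $q_i\le\psi_i(\theta)+\theta$ on $\sS$, it follows that
\begin{equation}\label{basic}
\theta\le\min(\pi,1-c_0),\qquad \pi H\le\ell\theta,\qquad \pi\sum_id_iq_i\le2\ell\theta .
\end{equation}
We shall only need times up to $u_*:=(1+c_0/2)\theta\le1-c_0/2$. Note that $q_i\asymp\min(1,d_i\theta)$ on $\sS$.

\begin{lemma}\label{l:est}
We have
\begin{gather}
z\asymp\theta z'(\theta)\asymp\ell\theta,\qquad \kappa\asymp\ell\theta/(\pi H)\ge1,\label{zorder}\\
\ell\theta^2\le C\pi^2H,\qquad H-\lI\le\sum_{\sS}d_i\min(1,d_i\theta)^2\le CH,\label{Horder}\\
\theta H\le\sigma^2\le C\bigl(\pi^2H/\theta+\Delta H\Var P\bigr).\label{sigma}
\end{gather}
Moreover, for $0\le x\le u_*/\theta$,
\begin{gather}
|f(x\theta)-(1-x)H|\le(1-x)^2(H-\lI),\label{fexp}\\
z(x\theta)=z+(x-1)\theta z'(\theta)+O\bigl((x-1)^2z\bigr).\label{zexp}
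\end{gather}
\end{lemma}

\begin{proof}
By concavity, $\theta z'(\theta)\le z\le\ell\theta$. By (D1), at least half of the susceptibles have bounded degree, so $\theta z'(\theta)\ge c\ell\theta$. This gives \eqref{zorder}.

We have $\P(\Bin(d-1,\theta)\ge2)\le\min(1,d\theta)^2$, and the two sides have the same order for $d\ge3$. Susceptibles of degree at most 2 contribute at most $(1-c_0)\ell\theta$ to \eqref{root}. By the Cauchy--Schwarz inequality, therefore,
\[
c_0\ell\theta\le\pi\Bigl(\lI+\sum_{i\in\sS:\,d_i\ge3}d_i\min(1,d_i\theta)\Bigr)\le C\pi\sqrt{\ell H}.
\]
So $\ell\theta^2\le C\pi^2H$. This also bounds the terms with $d_i\le2$ in \eqref{Horder}.

On $\sS$, the numbers $d_i^2q_i(1-q_i)$ and $d_i^2q_i$ are at most $d_i\min(1,d_i\theta)^2$ times $1/\theta$ and $\max(1/\theta,\Delta)$, respectively. Also $\sum_{\sI}d_i^2\le\Delta H$. With \eqref{basic} and \eqref{Horder}, this gives \eqref{sigma}.

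If $\beta_i\sim\Bin(d_i-1,\theta)$, then $\psi_i(x\theta)=1-\E(1-x)^{\beta_i}$. Hence
\[
f(x\theta)=f(x\theta)-xf(\theta)=(1-x)H-\sum_{\sS}d_i\E\bigl[(1-x)^{\beta_i};\,\beta_i\ge2\bigr],
\]
which gives \eqref{fexp}. Similarly $z(x\theta)=z-\sum_{\sS}\E[(1-x)^{B_i};B_i\ge1]$, which gives \eqref{zexp}.
\end{proof}

Under (D4) and (D5), \eqref{sigma} and $\Var P\le C\pi^2$ show that
\begin{equation}\label{eps}
\sigma\to\infty,\qquad \epsilon:=\sigma/(\pi H)\to0.
\end{equation}

\subsection{Time-changed epidemic on a random multigraph}
For $i\notin\sR$, colour each half-edge $x$ at $i$ \emph{red} with probability $P_i$, independently given $P_i$. Half-edges at $\sR$ are not red. Let $r_x$ be the indicator that $x$ is red, and let $Y_i$ be the number of red half-edges at $i$. A susceptible gets infected if and only if it is paired with a red half-edge at an infected vertex. So the order of the transmissions does not affect the final size. Since $\Var Y_i\le\pi d_i+d_i^2\Var P$, \eqref{basic} gives
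\begin{equation}\label{Yvar}
\sum_i\bigl(q_i\Var Y_i+q_i(1-q_i)\E Y_i^2\bigr)\le C\sigma^2.
\end{equation}

Give each half-edge $x$ an independent clock that rings at a uniform time $U_x\in(0,1)$. A half-edge is \emph{active} if it is red, unpaired and at an infected vertex. It is \emph{free} if it is unpaired and has not been selected. At time 0 we select an active half-edge. Whenever the clock of a free half-edge rings, we pair it with the half-edge selected last, infect its vertex if that is susceptible, and select a new active half-edge. The epidemic ends at the first time $T$ at which there is no active half-edge. From then on we select among all free half-edges. We always select the smallest available label. This produces a uniform matching, independent of the colours.

Let $B_i(u)$ count the clocks at $i$ that have rung by time $u$, including those of selected half-edges. Let $J_i(u):=\one\{B_i(u)\ge1\}$ on $\sS$, $J_i(u):=1$ on $\sI$ and $J_i(u):=0$ on $\sR$. Put
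\[
Q_i(u):=J_i(u)\sum_{x\text{ at }i}r_x\one\{U_x>u\}=Y_iJ_i(u)-\sum_{x\text{ at }i}r_x\one\{U_x\le u\}.
\]
At $u=\theta$ these are the variables of Section~\ref{s:results}. Let $B:=\sum_iB_i$, $Q:=\sum_iQ_i$ and $N:=\sum_{\sS}J_i$. Let $X(u)$ be the number of unpaired half-edges, and define, for all $u$,
\begin{equation}\label{A}
A(u):=X(u)-\ell+B(u)+Q(u).
\end{equation}
For $u\le T$, the infected vertices are those with $J_i(u)=1$, and there are $\ell-B(u)-Q(u)$ unpaired half-edges that are not active. So $A(u)$ is then the number of active half-edges. Since also $X\ge\ell-2B$, we have
\begin{equation}\label{ident}
A(T)=0,\qquad \cZ=N(T),\qquad A\ge Q-B.
\end{equation}

While positive, $X$ decreases by 2 at rate $(X-1)/(1-u)$. Hence $(X-1)/(1-u)^2$, stopped when $X=0$, is a martingale. So on $[0,u_*]$,
\begin{equation}\label{X}
X(u)=(1-u)^2\bigl(\ell+M(u)\bigr)+O(1),
\end{equation}
where $M$ is a martingale with $M(0)=0$ and $\E(M(u')-M(u))^2\le C\ell|u'-u|$.

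A hat will denote centring. We centre sums of independent terms by their means, $X$ by $\ell(1-u)^2$, and $A$ accordingly. Since $\E Q(u)=(1-u)(\pi f(u)+\ell u)$, this gives
\[
\hat A(u)=A(u)-h(u),\qquad h(u):=(1-u)\pi f(u).
\]

Finally, let $0<y<1$ and $w:=1-y$, and reveal the colours at a vertex only when it is infected. Before $T$, a ring at an uninfected $i\in\sS$ changes $A$ by $\Bin(d_i-1,P_i)-1$. A ring at one of the $A-1$ free active half-edges changes it by $-2$, and a ring at any other free half-edge by $-1$. So before $T$ the process $w^{A(u)}$ has drift
\begin{equation}\label{drift}
\frac{w^{A-1}}{1-u}\Bigl((X-1)y-\sum_{i\in\sS:\,J_i(u)=0}d_i\E\psi_i(Py)+(A-1)\frac yw\Bigr).
\end{equation}

\subsection{Concentration of measure}
Let $(w_j,V_j)$ be finitely many independent pairs of random variables, and let $W(u):=\sum_jw_j\one\{V_j\le u\}$. Then
\begin{equation}\label{max}
\E\sup_{a\le u\le b}|\hat W(u)-\hat W(a)|^2\le16\sum_j\E\bigl[w_j^2;\,a<V_j\le b\bigr].
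\end{equation}
Indeed, symmetrisation replaces $\hat W$ by $\sum_j\pm w_j\one\{V_j\le u\}$, with independent random signs, at the cost of a factor 4. Given the pairs, this process is a martingale, and Doob's inequality applies.

Let $I_\delta:=\{u\le u_*:|u/\theta-1|\le\delta\}$.

\begin{lemma}\label{l:conc}
Let $W$ be any of $X$, $B$, $N$, $\sum_{\sS}Q_i$, $\sum_{\sI}Q_i$ and $A$. Then $\E\hat W(\theta)^2\le C(1+\sigma^2)$. For $0<\delta<1$ and $\mu\ge1$,
\begin{equation}\label{conc}
\E\sup_{u\in I_\delta}|\hat W(u)-\hat W(\theta)|^2\le C\bigl(1+\delta\mu e^{C\delta\mu}\sigma^2+e^{-(1-\delta)\mu}\pi^2H^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $X$, use \eqref{X} and Doob's inequality. The other bounds at $\theta$ follow from \eqref{Yvar}, since $q_i\ge\theta$ on $\sS\cup\sI$.

For $B$, \eqref{max} gives the bound $C\delta\ell\theta$ in \eqref{conc}. It gives the same for sums of $r_x\one\{U_x\le u\}$, conditionally on the colours. Their conditional means add at most $\delta^2\theta^2\sum_i\Var Y_i\le C\delta^2\sigma^2$.

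It remains to treat $N$ and $\sum_{\sS}Y_iJ_i$. Let $V_i$ be the time of the first ring at $i$. Then \eqref{max} gives the bound $C\sum_{\sS}(1+\E Y_i^2)\P(V_i\in I_\delta)$. If $d_i\theta\le\mu$, then
\[
\P(V_i\in I_\delta)\le2\delta\theta d_i\bigl(1-(1-\delta)\theta\bigr)^{d_i-1}\le C\delta\mu e^{C\delta\mu}q_i(1-q_i),
\]
and we use \eqref{Yvar}. If $d_i\theta>\mu$, then $\P(V_i\in I_\delta)\le e^{-(1-\delta)\mu}$ and $1+\E Y_i^2\le C\pi^2d_i^2$. These vertices have total degree at most $CH$, by \eqref{Horder}.
\end{proof}

For $\delta\le\frac12$, the choice $\mu=\delta^{-1/2}$ gives
\begin{equation}\label{local}
\E\sup_{u\in I_\delta}|\hat W(u)-\hat W(\theta)|^2\le C\bigl(1+\delta^{1/2}\sigma^2+\delta^4\pi^2H^2\bigr).
\end{equation}
For the rest of this section we assume also (D4) and (D5). Fixing $\delta$ and taking $\mu$ large, we obtain from \eqref{eps} that
\begin{equation}\label{global}
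\sup_{\eta\theta\le u\le u_*}|\hat W(u)|=\op(\pi H)\qquad\text{for every fixed }\eta>0.
\end{equation}
For smaller times we use a one-sided bound.

\begin{lemma}\label{l:lower}
There is a constant $\eta_0\in(0,\frac12)$ such that, with $\theta_1:=\eta_0\theta$ and uniformly in $u\le\theta_1$,
\begin{equation}\label{lower}
A(u)\ge\frac\pi\theta\Bigl(u\bigl(\tfrac14H-2\lI\bigr)-\Op(1)\Bigr)+\sum_{\sI}Q_i(\theta_1)+\sum_{\sS}Q_i(\theta_1)\Bigl(J_i(u)-\frac{B_i(u)}{B_i(\theta_1)}\Bigr).
\end{equation}
Here $0/0:=0$, and all terms in the two sums are non-negative.
\end{lemma}

\begin{proof}
We have $A\ge Q-B$ and $Q_i(u)\ge J_i(u)Q_i(\theta_1)$. So \eqref{lower} holds with its first term replaced by
\[
L(u):=\sum_{\sS}Q_i(\theta_1)\frac{B_i(u)}{B_i(\theta_1)}-B(u).
\]
By \eqref{fexp}, $f(x\theta)-\lI\ge x(1-x)H-2x\lI$ for $x\le1$. Using $\ell\theta^2\le C\pi H$, we get for small $\eta_0$
\[
\E L(\theta_1)=(1-\theta_1)\pi\bigl(f(\theta_1)-\lI\bigr)-\ell\theta_1^2\ge\eta_0\pi\bigl(\tfrac12H-2\lI\bigr).
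\]
By \eqref{global}, w.h.p.\ $L(\theta_1)\ge\eta_0\pi(\frac38H-2\lI)$.

Condition on the colours and on the set of clocks that ring by $\theta_1$. These clocks are then independent and uniform on $(0,\theta_1)$. Moreover, $L(u)=\sum_xw_x\one\{U_x\le u\}$, summed over them, with known weights $w_x$. So $L(u)$ has conditional mean $(u/\theta_1)L(\theta_1)$. The weights satisfy
\[
\sum_xw_x^2\le B(\theta_1)+\sum_{\sS}Y_i^2J_i(\theta_1)/B_i(\theta_1).
\]
Now $\E Y_i^2\le\pi d_i+C\pi^2d_i^2$ and $\E[J_i(\theta_1)/B_i(\theta_1)]\le C\min(q_i,1/(d_i\theta))$. So \eqref{basic} and \eqref{Horder} give $\E\sum_xw_x^2\le C\pi^2H/\theta$. Let $D(u):=(\theta/\pi)|L(u)-(u/\theta_1)L(\theta_1)|$. By \eqref{max},
\[
\E\sup_{u\le\theta_1\wedge(2^j/H)}D(u)^2\le C2^j,\qquad j\ge0.
\]
Hence, for $m\ge1$, the probability that $D(u)>m+uH/8$ for some $u\le\theta_1$ is at most $C\sum_j2^j/(m+2^j)^2\le C/m$.
\end{proof}

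\subsection{Duration of the time-changed epidemic}
If $\theta\lI\to\infty$, let $\cE:=\emptyset$. If $\theta\lI=O(1)$, let $\Lambda:=\theta H$, and call $i\in\sS$ a \emph{hub} if $d_i\theta>\sqrt\Lambda$. Put $u_0:=K/H$, where $K\le\Lambda^{1/8}$ tends to infinity slowly enough, as specified below. Then $u_0=o(\theta)$. Let $\cE$ be the event that $T\le u_0$ and that no clock at a hub rings in $[0,T]$.

\begin{lemma}\label{l:early}
Let $\lI\ge1$. On $\cE$ we have $T=\Op(1/H)$, and on its complement $\theta/T=\Op(1)$. If $\theta\lI=O(1)$, then $c\,\theta/\pi\le\zeta\le\theta/\pi$, and $\P(\cE)$ equals the right-hand side of \eqref{prob}.
\end{lemma}

\begin{proof}
Suppose first that $\theta\lI\to\infty$. By Markov's inequality,
\[
\P\Bigl(\sum_{\sI}d_iP_i\le\delta\pi\lI/2\Bigr)\le2\P(P\le\delta\pi),
\]
which is small for small $\delta$, by (D3). Given the $P_i$, $\sum_{\sI}Q_i(\theta_1)$ is a sum of independent indicators with mean at least $\frac12\sum_{\sI}d_iP_i$. Since $\pi\lI\ge\theta\lI\to\infty$, we get $\pi\lI/\sum_{\sI}Q_i(\theta_1)=\Op(1)$. If $T\le\theta_1$, then \eqref{lower} at $u=T$ gives $2\pi\lI T/\theta\ge\sum_{\sI}Q_i(\theta_1)-\op(\pi\lI)$. So $\theta/T=\Op(1)$.

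Now suppose that $\theta\lI=O(1)$, so that $\lI=o(H)$. The number $\zeta$ is the largest zero in $[0,1]$ of $F(y):=\E f(Py)-\lI$, and $F(1)<0$. By concavity $F(y)\le f(\pi y)$, so $\zeta\le\theta/\pi$. The function $f(u)/u$ is convex, because $\psi_i(u)/u=\sum_{j=0}^{d_i-2}(1-u)^j$. Its tangent at $\theta$ gives $f(u)\ge Hu(\theta-u)/\theta^2$. At $y=\pi\theta/(2\E P^2)$ we thus have $F(y)\ge H\pi^2/(4\E P^2)-\lI>0$. Hence $\zeta\ge c\,\theta/\pi$.

By \eqref{lower}, uniformly in $u\le\theta_1$,
\begin{equation}\label{lin}
A(u)\ge(\pi/\theta)\bigl(uH/5-\Op(1)\bigr).
\end{equation}
So $T=\Op(1/H)$ on $\{T\le\theta_1\}$, w.h.p.\ $T\notin(u_0,\theta_1]$, and $\zeta A(u_0)\pto\infty$.

Call a hub \emph{good} if $B_i(u_0)\le B_i(\theta_1)/2$ and $Q_i(\theta_1)\ge\Lambda^{1/4}\pi/\theta$. Condition on one given clock at a hub ringing by $u_0$. Since $d_i\theta>\sqrt\Lambda$ and $u_0/\theta\le\Lambda^{-7/8}$, binomial concentration and (D3) show that the hub is good with probability at least $1-\delta_n$. Here $\delta_n\to0$ does not depend on the hub or on $K$. The expected number of rings at hubs by time $u_0$ is at most $CK$, by \eqref{Horder}. Choose $K$ so that $K\delta_n\to0$. Then w.h.p.\ every hub that rings by $u_0$ is good. By \eqref{lower}, from the first such ring until $u_0$,
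\begin{equation}\label{hub}
A(u)\ge(\pi/\theta)\bigl(\tfrac12\Lambda^{1/4}-\Op(1)\bigr).
\end{equation}
So w.h.p.\ either $\cE$ holds or $T>\theta_1$.

Let $\tau$ be the minimum of $T$, $u_0$ and the first ring at a hub, and let $w:=1-\zeta$. By \eqref{lin} and \eqref{hub}, $w^{A(\tau)}=\one_{\cE}+\op(1)$. By the definition of $\zeta$, the bracket in \eqref{drift} with $y=\zeta$ equals
\[
-(\ell-X+1)\zeta+\sum_{i\in\sS:\,J_i(u)=1}d_i\E\psi_i(P\zeta)+(A-1)\zeta/w.
\]
We have $\ell-X\le2B$, $\E\psi_i(P\zeta)\le\psi_i(\theta)\le\min(1,d_i\theta)$ and $(A-1)\zeta w^{A-2}\le1$. So, using \eqref{Horder},
\[
\bigl|\E w^{A(\tau)}-\E w^{A(0)}\bigr|\le Cu_0\Bigl(1+\frac{\ell u_0\theta}\pi+u_0\sum_{\substack{i\in\sS\\ \text{not a hub}}}d_i^2\min(1,d_i\theta)\Bigr)
\le C\Bigl(u_0+\frac{K^2}{\sqrt\Lambda}\Bigr)\to0.
\]
Finally, $\E w^{A(0)}=\prod_{\sI}\E(1-P\zeta)^{d_i}$.
\end{proof}

\subsection{Final size}
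We state the last step for a general random time, since it will be used again.

\begin{lemma}\label{l:end}
Suppose that, on some event, a random time $T'$ satisfies $T'\le u_*$, $\theta/T'=\Op(1)$ and $A(T')=\op(\sigma)$. Then, on this event, $T'/\theta=1+\Op(\epsilon)$ and
\begin{equation}\label{linear}
N(T')=z+\hat N(\theta)+\kappa\hat A(\theta)+\op(\kappa\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fexp}, $|h(x\theta)|\ge c\pi H|1-x|(1-|1-x|)$. So \eqref{global} gives $T'/\theta\pto1$.

Fix a large $m$, and let $\delta$ be a power of 2 in $[m\epsilon,1/m]$. By Lemma~\ref{l:conc} and \eqref{local}, for any fixed $c'>0$,
\[
\P\Bigl(\sup_{I_\delta}|\hat A|>c'\delta\pi H\Bigr)=O\bigl(\epsilon^2/\delta^2+\delta^2\bigr).
\]
These probabilities sum to $O(m^{-2})$. If $c'$ is small and none of the events occurs, then $|A(u)|\ge c'\delta\pi H\ge c'\sigma$ whenever $\delta/2\le|u/\theta-1|\le\delta$, for each such $\delta$. Hence $T'/\theta=1+\Op(\epsilon)$.

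By \eqref{local} with $\delta=m\epsilon$, we may now replace $\hat A(T')$ and $\hat N(T')$ by their values at $\theta$, with errors $\op(\sigma)$. So $h(T')=-\hat A(\theta)+\op(\sigma)$, and \eqref{fexp} gives
\[
\frac{T'}\theta-1=\frac{\hat A(\theta)+\op(\sigma)}{(1-\theta)\pi H}.
\]
Insert this in \eqref{zexp}. Since $\kappa\sigma\asymp\epsilon z$ by \eqref{zorder}, we obtain \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size} for $G^*$]
By \eqref{fexp} and \eqref{global}, w.h.p.\ $A(u_*)\le-c\pi H$, and so $T<u_*$. On the complement of $\cE$, Lemmas~\ref{l:early} and \ref{l:end} apply with $T'=T$ and give $\cZ=z+\Op(\epsilon z)$. On $\cE$, $\cZ\le B(T)=\Op(\ell/H)$, which is $\op(z)$ by (D4). So $\cL$ and the complement of $\cE$ differ by an event of probability $o(1)$, and (ii) and (iii) follow from Lemma~\ref{l:early}.

For $\sS'\subseteq\sS$ and fixed small $\delta$, on $\cL$ the number $\sum_{\sS'}J_i(T)$ lies w.h.p.\ between the values of this sum at the times $(1\pm\delta)\theta$. These have variance $O(z)$ and mean $\sum_{\sS'}q_i+O(\delta z)$. This completes the proof of (i).
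\end{proof}

\section{Proof of Theorem \ref{t:converse}}\label{s:converse}

Sufficiency follows from Theorem~\ref{t:size}, since $H\ge\lI$. Suppose that $\cZ/z\pto1$. For fixed $x$ we have $N(x\theta)=z(x\theta)+\op(z)$. As $N$ is increasing, \eqref{zorder} and \eqref{zexp} give $T/\theta\pto1$.

\emph{Case 1: $\theta H\to\infty$.} Suppose that $\Delta^2\Var P\ge c\pi^2H^2$ along a subsequence. Then $\Delta\ge cH$, so $\Delta\theta\to\infty$, and \eqref{Horder} gives $\Delta\le CH$. Hence $\Var P\ge c\pi^2$, and $\sigma=O(\pi H)$ by \eqref{sigma}.

Since $A(T)=0$, \eqref{fexp} and \eqref{local} with $\delta\to0$ yield $\hat A(\theta)=\op(\pi H)$. Also $\hat X(\theta)$ and $\hat B(\theta)$ are $\Op(\sqrt{\ell\theta})=\op(\pi H)$, by \eqref{Horder}. So $\hat Q(\theta)=\op(\pi H)$. The $Q_i(\theta)$ are independent, so each of them is within $\op(\pi H)$ of a constant. But for a vertex of degree $\Delta$,
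\[
Q_i(\theta)/(\pi\Delta)=(1-\theta)P_i/\pi+\op(1).
\]
This is not asymptotically constant, by $\Var P\ge c\pi^2$ and the uniform integrability in (D3).

Thus (D5) holds, and Theorem~\ref{t:size} applies. By Jensen's inequality and $\pi\zeta\le\theta$, the product in \eqref{prob} is at least $(1-\theta)^{\lI}$. Since $\P(\cL)\to1$, we must have $\theta\lI\to\infty$.

\emph{Case 2: $\theta H=O(1)$.} We derive a contradiction. Now $\theta\lI=O(1)$. By \eqref{Horder}, $d_i\theta=O(1)$ on $\sS$, and $(\theta/\pi)^2\le CH/\ell=O(1/z)\to0$.

Fix $m\ge2$ and let $y:=m\theta/\pi$. Let $\tau$ be the minimum of $T$, $u_*$ and the first time that $\ell-X+1>3\ell\theta$. Since $\ell-X\le2B$, w.h.p.\ $\tau=T$. By Jensen's inequality and \eqref{root}, before $\tau$ the bracket in \eqref{drift} is at least
\[
r:=m\lI+D-3m\ell\theta^2/\pi,\qquad D:=\sum_{\sS}d_i\bigl(m\psi_i(\theta)-\psi_i(m\theta)\bigr).
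\]
Since $1-m\theta\le(1-\theta)(1-(m-1)\theta)$, we have, with $c$ independent of $m$,
\[
D=m\theta\sum_{\sS}d_i\sum_{j=0}^{d_i-2}\bigl((1-\theta)^j-(1-m\theta)^j\bigr)
\ge cm\theta\sum_{\sS}d_i\sum_{j=0}^{d_i-2}\bigl(1-(1-(m-1)\theta)^j\bigr).
\]
We bound this in two ways. First, replace $m-1$ by 1, and use \eqref{root} and $\Ro\ge1$:
\[
D\ge cm\sum_{\sS}d_i\bigl((d_i-1)\theta-\psi_i(\theta)\bigr)\ge cm\lI.
\]
Second, each term with $j\ge1$ is at least $(m-1)\theta$. By $\Ro\ge1$ and (D2), $\sum_{\sS}d_i(d_i-2)_+\ge c_0\ell/\pi$. So $D\ge cc_0m(m-1)\ell\theta^2/\pi$.

For large $m$, therefore, $r\ge r':=(1+c/2)m\lI$, and $e^{-r'u}(1-y)^{A(u)}$ is a submartingale up to $\tau$. Put $b:=m\theta\lI$. Then
\[
\E e^{-r'\tau}\ge\E(1-y)^{A(0)}\ge(1-y)^{\pi\lI}=e^{-(1+o(1))b}.
\]
Since $\tau/\theta\pto1$, this implies $(1-o(1))(1-e^{-(1+c/4)b})\le1-e^{-(1+o(1))b}$. That is impossible for $0<b=O(1)$. \qed

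\section{Proof of Theorem \ref{t:clt}}\label{s:clt}

Write $p:=1-\theta\ge c_0$, $b_x:=\one\{U_x\le\theta\}$ and $\Xi:=\sum_i(\xi_i-\E\xi_i)$.

\subsection{The order of the variance}
For $i\notin\sR$,
\[
\Var\eta_i=d_i^2\bigl(q_i(1-q_i)\E P^2+(q_i-\theta)^2\Var P\bigr).
\]
One of $1-q_i$ and $q_i-\theta$ is at least $c_0/2$. Hence $\ell\theta+\sum_i\Var\eta_i\asymp\sigma^2$.

Write $(\xi_i-\E\xi_i)/\kappa=\bar\eta_i+\eta_i'$. On $\sR$, $\eta_i'$ is the centred version of $-pB_i$. Elsewhere it is the centred version of
\[
J_i\one\{i\in\sS\}/\kappa+J_i(Y_i-d_iP_i)-\Bigl(\sum_{x\text{ at }i}r_xb_x-d_iP_i\theta\Bigr)-pB_i.
\]
Put $m_i:=d_i\theta+\pi d_iq_i$. A binomial variable with mean $\mu$ has fourth central moment at most $\mu+3\mu^2$. Also $\pi^2d_i^2q_i\le\Var\eta_i+m_i^2$. Thus
\begin{equation}\label{etaprime}
\E(\eta_i')^2\le Cm_i,\qquad \E(\eta_i')^4\le C(m_i+m_i^2+\Var\eta_i),\qquad\sum_im_i\le3\ell\theta.
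\end{equation}
As $v\le2\kappa^2\ell\theta^2$, it follows that $c\sigma^2-C\ell\theta\le s^2/\kappa^2\le C\sigma^2$. So the next lemma gives $s\asymp\kappa\sigma$, and also $v=o(s^2)$ when $\theta\to0$.

\begin{lemma}
We have $s^2\ge c\kappa^2\ell\theta$.
\end{lemma}

\begin{proof}
Since $\E Q(\theta)=\ell\theta p$, we have $v=\kappa^2\theta(1+p)\sum_i\E Q_i$. Hence $s^2\ge\kappa^2\theta p\sum_i\E t_i$, where
\[
\kappa^2\theta p\,t_i:=\Var(\xi_i\mid\text{colours})-\kappa^2\theta(1+p)\E[Q_i\mid\text{colours}].
\]
Write $d=d_i$ and $Y=Y_i$. For $i\notin\sS$ we have $\xi_i/\kappa=Y-\sum_x(p+r_x)b_x$, which gives $t_i=dp^2+pY$. For $i\in\sS$,
\[
\xi_i/\kappa=(\kappa^{-1}+Y)\bigl(1-\one\{B_i=0\}\bigr)-\sum_x(p+r_x)b_x.
\]
The covariance of $b_x$ and $\one\{B_i=0\}$ is $-\theta p^d$. With $\Sigma:=\sum_{j=0}^{d-1}p^{-j}$, we obtain
\begin{align*}
t_i&=\Sigma\Bigl((\kappa^{-1}+Y)p^{d-1}-\frac{dp+Y}\Sigma\Bigr)^2+g(Y),\\
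g(Y)&:=dp^2+Y\bigl(p+(1+p)p^{d-1}\bigr)-\frac{(dp+Y)^2}\Sigma.
\end{align*}
The function $g$ is concave, and
\[
g(0)=dp^2\Bigl(1-\frac d\Sigma\Bigr)\ge0,\qquad g(d)=\frac{d(1+p)}\Sigma\sum_{j=0}^{d-1}(1-p^j)(p^{1-j}-1)\ge0.
\]
So $t_i\ge0$ for every $i$. There are three cases.

Suppose that $\theta\ge c$. Then $\kappa=O(1)$ by \eqref{zorder} and \eqref{Horder}. Moreover, $g(0)\ge cd$ for $d\ge2$, and $g(d)\ge cd$ for $d\ge3$. If $d=Y=2$, then $t_i=\Sigma p^2/\kappa^2$. Hence $t_i\ge cd_i$ except at susceptibles of degree 1. Finally, $\ell-n_{\sS,1}\ge\ell\theta$ by \eqref{root}.

Suppose that $\theta\to0$ and $\pi\to1$. Then $n_{\sS,1}+\lR\ge c\ell$ by (D2). On $\sR$ we have $t_i\ge cd_i$. At a susceptible of degree 1, $t_i=(\kappa^{-1}-p)^2\ge c$ by (D6).

Suppose that $\theta\to0$ and $\pi\le1-c$. Conditioning on the clocks gives $\Var\xi_i\ge\kappa^2(1-\pi)\E Q_i$. These bounds sum to $\kappa^2(1-\pi)\ell\theta p$, whereas $v=o(\kappa^2\ell\theta)$.
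\end{proof}

\subsection{Reduction to independent summands}\label{ss:ghost}
By \eqref{linear}, on $\cL$,
\begin{equation}\label{Zlin}
\cZ-z=\hat N(\theta)+\kappa\bigl(\hat Q(\theta)+\hat B(\theta)+\hat X(\theta)\bigr)+\op(s).
\end{equation}
Only $X$ depends on the course of the exploration. Define
\[
\phi(u):=\begin{cases}-p^2/(1-u)^2,&u\le\theta,\\1,&u>\theta,\end{cases}
\qquad\Phi:=\sum_x\phi(U_x).
\]
For a uniform $U$ and $u\le\theta$, integration gives
\begin{gather*}
\E[\phi(U)\mid U>u]=-\phi(u),\qquad
\gamma(u):=\Var(\phi(U)\mid U>u)=\frac43\Bigl(\frac p{1-u}-\frac{p^4}{(1-u)^4}\Bigr),\\
\E[\phi(U)\mid U\le\theta]=-p,\qquad \Var(\phi(U)\mid U\le\theta)=p\theta^2/3.
\end{gather*}

Let $\cH$ be generated by the colours and by the times and members of all pairings. It determines $\cZ$. Given $\cH$, the clocks of the selected half-edges are independent, and one selected at time $u$ is uniform on $(u,1)$.

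A pairing at time $u\le\theta$ contributes $\phi(u)$ to $\Phi$, through the clock that rang. The half-edge selected just after it contributes $-\phi(u)$ in conditional mean. Each half-edge that is still free at time $\theta$ contributes 1. Therefore
\[
\E[\Phi\mid\cH]=X(\theta)+O(1).
\]
Given $\cH$, the variable $\Gamma:=\Phi-\E[\Phi\mid\cH]$ is a sum of independent, bounded, centred terms. Its conditional variance is the sum of $\gamma$ over the selection times in $[0,\theta]$. By \eqref{X}, the number of selections by time $u\le\theta$ is $\ell(u-u^2/2)+\op(\ell\theta)$, uniformly in $u$. As $\gamma$ and $\gamma'$ are bounded, the conditional variance is $v_1+\op(\ell\theta)$, where
\[
v_1:=\ell\int_0^\theta\gamma(u)(1-u)\,du=\tfrac23\ell p\theta^2(2+p).
\]
Since $s/\kappa\asymp\sigma\to\infty$ and $v_1=O(\sigma^2)$, a Taylor expansion of the characteristic functions gives
\begin{equation}\label{G1}
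\E\bigl[e^{\ii t\kappa\Gamma/s}\bigm|\cH\bigr]=e^{-t^2\kappa^2v_1/(2s^2)}+\op(1).
\end{equation}

Next, let $\Gamma':=\sum_x(\phi(U_x)-1+(1+p)b_x)$. Condition on the colours and all $b_x$; these determine $\Xi$. Then $\Gamma'$ is a sum of independent, bounded, centred terms. Its variance is $B(\theta)p\theta^2/3=v_2+\op(\ell\theta)$, where $v_2:=\ell p\theta^3/3$. In the same way,
\begin{equation}\label{G2}
\E e^{\ii t(\Xi+\kappa\Gamma')/s}=e^{-t^2\kappa^2v_2/(2s^2)}\E e^{\ii t\Xi/s}+o(1).
\end{equation}
Now $\hat X(\theta)+\Gamma=\Gamma'-(1+p)\hat B(\theta)+O(1)$. So \eqref{Zlin} becomes
\begin{equation}\label{key}
\cZ-z+\kappa\Gamma=\Xi+\kappa\Gamma'+\op(s)\qquad\text{on }\cL.
\end{equation}

\begin{lemma}\label{l:indep}
We have $\Xi+\kappa\Gamma'=\Psi^\circ+\op(s)$ for some $\Psi^\circ$ that is independent of $\cE$.
\end{lemma}

\begin{proof}
We may assume that $\theta\lI=O(1)$. Up to a constant, $\Xi+\kappa\Gamma'$ equals
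\begin{equation}\label{Psi}
N(\theta)+\kappa\bigl(Q(\theta)+B(\theta)+\Phi\bigr)
=\sum_{\sS}J_i(1+\kappa Y_i)+\kappa\sum_{\sI}Y_i+\kappa\sum_x\bigl((1-r_x)b_x+\phi(U_x)\bigr).
\end{equation}
Let $\mathcal V$ consist of $\sI$ and of the non-hubs in $\sS$ that ring by $u_0$. The event $\cE$ is determined by the $U_x\wedge u_0$ and the colours at $\mathcal V$. First resample $P_i$ and the colours at each $i\in\mathcal V$. Then replace each $U_x\le u_0$ by a new uniform variable on $(u_0,1)$. The resulting colours and clocks are independent of $\cE$. It suffices to show that each step changes \eqref{Psi} by a constant plus $\op(\kappa\sigma)$. We use that $d_iu_0=o(q_i)$, uniformly over the non-hubs in $\sS$.

Given the clocks, the first step changes $Q(\theta)$ by a centred variable with variance at most $2\sum_{\mathcal V}\Var Y_i$. By \eqref{Yvar}, the non-hubs contribute $o(\sigma^2)$ to this in expectation. Further,
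\[
\sum_{\sI}\Var Y_i\le\pi\lI+\lI^2\Var P=o(\sigma^2).
\]
Indeed, $\pi\lI=o(\pi H)$ and $\lI=O(1/\theta)$, while $\sigma^2\ge\pi H$ and $\sigma^2\ge c(H/\theta)\Var P$ by \eqref{Horder}.

In the second step, $J_i$ changes with probability at most $d_iu_0(p/(1-u_0))^{d_i}$. Over the hubs, these bounds sum to at most $CKe^{-\sqrt\Lambda/2}\to0$. For non-hubs they are $o(q_i(1-q_i))$, uniformly. So by \eqref{Yvar}, the change in their terms of the first sum in \eqref{Psi} has variance $o(\kappa^2\sigma^2)$.

Given the colours, the terms of the last sum change independently, by bounded amounts, and each with probability at most $u_0$. The conditional variance of the total change is $O(\ell u_0)=o(\sigma^2)$. Its conditional mean is an affine function of $\sum_iY_i$ with slope $O(u_0)$. So this mean has variance $O(u_0^2\sum_i\Var Y_i)=o(\sigma^2)$.
\end{proof}

Take characteristic functions in \eqref{key}, restricted to $\cL$. Use \eqref{G1} on the left, and Lemma~\ref{l:indep} and \eqref{G2} on the right:
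\begin{equation}\label{cf2}
e^{-t^2\kappa^2v_1/(2s^2)}\E\bigl[e^{\ii t(\cZ-z)/s};\,\cL\bigr]=\P(\cL)\,e^{-t^2\kappa^2v_2/(2s^2)}\E e^{\ii t\Xi/s}+o(1).
\end{equation}
The exponents are bounded, and $\kappa^2(v_1-v_2)=v$. This proves (i).

\subsection{Asymptotic normality}
By \eqref{cf}, the convergence in (ii) is equivalent to $\Xi/\sqrt{\Var\Xi}\dto N(0,1)$. The hypothesis of (ii) gives $\max_im_i=o(\ell\theta)$, so $\sum_i\E(\eta_i')^4=o(\sigma^4)$ by \eqref{etaprime}. Hence the array $\eta_i'/\sigma$ satisfies Lindeberg's condition. That condition is preserved under sums and differences of arrays. So \eqref{lind} is equivalent to Lindeberg's condition for the $\xi_i$, and sufficiency follows.

Conversely, suppose that we are in the Markov case and that $\Xi/\sqrt{\Var\Xi}\dto N(0,1)$. By Feller's converse to Lindeberg's theorem \cite[Section XV.6]{Feller}, it is enough to show that $\max_i\Var\xi_i=o(s^2)$.

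Suppose instead that $\Var\xi_i\ge cs^2$ for some $i=i(n)$. Along a subsequence, the term $i$ of $\Xi/s$ and the sum of the remaining terms converge in distribution to independent variables whose sum is normal. Both are normal by Cram\'er's theorem \cite[Section XV.8]{Feller}. By Fatou's lemma, neither limit has a larger variance than the limit of the variances, so equality holds for both. Since $\eta_i'=\op(\sigma)$, it follows that $\bar\eta_i/\sigma$ has a non-degenerate normal limit, and that $\Var\eta_i\asymp\sigma^2$. In particular $d_i\to\infty$.

If $q_i(1-q_i)\ge c$, then $\theta\to0$ and $\sigma\asymp\pi d_i$. So $\eta_i=\op(\sigma)$ on $\{J_i=0\}$, and the limit has an atom, a contradiction. If $q_i(1-q_i)\to0$, then $\eta_i$ is w.h.p.\ a fixed multiple of $P_i$. The variable $P$ is constant or has quantile function $1-(1-t)^{\beta/\rho}$. Any limit of affine images of $P$ thus has a convex or concave quantile function, and a non-degenerate normal law does not. \qed

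\section{The simple graph case}\label{s:simple}

Assume (G). Then $\pi\ge c$. By Janson's theorem \cite{JansonSimple}, $\sum_id_i^2=O(\ell)$ and $\ell\to\infty$ imply that $\liminf\P(G^*\text{ is simple})>0$. So all statements of the types w.h.p., $\op$ and $\Op$ pass to $G$. It remains to show, for $\Upsilon=\one_{\cL}$ and $\Upsilon=\one_{\cL}e^{\ii t(\cZ-z)/s}$, that
\begin{equation}\label{transfer}
\E[\Upsilon\mid G^*\text{ is simple}]=\E\Upsilon+o(1).
\end{equation}

Let $\omega$ be the random matching. For a partial matching $F$ with $m_{ij}$ pairs between the vertices $i$ and $j$, put
\[
\chi(F):=\prod_i(-1)^{m_{ii}}\prod_{i<j}(-1)^{m_{ij}-1}(m_{ij}-1).
\]
For integers $k\ge0$ we have $\sum_m(-1)^m\binom km=\one\{k=0\}$ and $\sum_m(-1)^{m-1}(m-1)\binom km=\one\{k\le1\}$. Therefore
\begin{equation}\label{incl}
\E[\Upsilon;\,G^*\text{ is simple}]=\sum_F\chi(F)\P(F\subseteq\omega)\E[\Upsilon\mid F\subseteq\omega],
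\end{equation}
and the same holds with $\Upsilon=1$.

Now $\P(F\subseteq\omega)=\prod_{j=1}^{|F|}(\ell-2j+1)^{-1}\le(C/\ell)^{|F|}$. The number of $F$ with given multiplicities is at most $\prod_{i\le j}(d_id_j)^{m_{ij}}/m_{ij}!$. Since $d_id_j=O(\ell)$, and $\chi(F)=0$ if $m_{ij}=1$ for some $i<j$,
\[
\sum_F2^{|F|}|\chi(F)|\P(F\subseteq\omega)\le\prod_i\Bigl(1+\frac{Cd_i^2}\ell\Bigr)\prod_{i<j}\Bigl(1+\frac{Cd_i^2d_j^2}{\ell^2}\Bigr)=O(1).
\]
By the same calculation, the $F$ that meet a given vertex $i$ contribute $O(d_i^2/\ell)$.

For fixed $\delta>0$, the susceptibles with $\delta\sigma<d_i<1/(\delta\theta)$ satisfy
\[
\sum d_i^2\le\frac1{\delta\sigma\theta}\sum d_i^3\theta\le\frac{C_\delta}{\sigma\theta}\sum d_i^2q_i(1-q_i)=O(\sigma/\theta)=o(\ell),
\]
by \eqref{basic} and \eqref{eps}. If $\theta\lI=O(1)$, then also $\sum_{\sI}d_i^2=O(\theta^{-2})=o(\ell)$. So it suffices to prove $\E[\Upsilon\mid F\subseteq\omega]=\E\Upsilon+o(1)$ for sequences $F=F_n$ with the following properties, where $V(F)$ is the set of vertices met by $F$.
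\begin{enumerate}
\item[(F1)] $|F|=O(1)$.
\item[(F2)] Each $i\in V(F)\cap\sS$ has $d_i=o(\sigma)$ or $d_i\theta\to\infty$.
\item[(F3)] If $\theta\lI=O(1)$, then $V(F)\cap\sI=\emptyset$.
\end{enumerate}

To condition on $F\subseteq\omega$, run the exploration with the same colours and clocks, but with the pairs of $F$ formed in advance. A red half-edge of $F$ transmits as soon as its vertex is infected. Define $A$ by \eqref{A} as before. Then \eqref{X} still holds and $A\ge Q-B-2|F|$. So Lemmas~\ref{l:conc}, \ref{l:lower} and \ref{l:end} are unchanged. A vertex outside $V(F)$ is still infected exactly when $J_i(u)=1$. Hence $\cZ=N(T)+O(1)$, and for $u\le T$ the number $A^F(u)$ of active half-edges satisfies
\begin{equation}\label{AF}
|A^F(u)-A(u)|\le2|F|+\sum_{i\in V(F)\cap\sS}d_i\one\{\text{no clock at $i$ outside $F$ has rung by $u$}\}.
\end{equation}
By (F2), this is $\op(\sigma)$ uniformly in $u\ge\eta\theta$, for each fixed $\eta>0$.

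Until a clock of $F$ rings, every vertex with $J_i(u)=1$ is infected, so $A^F\ge A$. The probability of such a ring by time $\eta\theta$ is $O(\eta)$. Thus, if $\theta\lI\to\infty$, the proof of Lemma~\ref{l:early} again gives $\theta/T=\Op(1)$.

If $\theta\lI=O(1)$, then w.h.p.\ no clock of $F$, and no clock at a non-hub in $V(F)\cap\sS$, rings by $u_0$. By (F3), the explorations with and without $F$ then agree until the time $\tau$ in the proof of Lemma~\ref{l:early}. So w.h.p.\ $\cE$ occurs in both or in neither. On $\cE$ the outbreak is the same, and on its complement \eqref{lin} and \eqref{hub} give $\theta/T=\Op(1)$.

In both cases, \eqref{AF} shows that w.h.p.\ $T<u_*$, and that $A(T)=\op(\sigma)$ on the complement of $\cE$. So Lemma~\ref{l:end} applies there. Hence $\P(\cL)$ changes by $o(1)$, and \eqref{Zlin} holds. In Section~\ref{ss:ghost} we regard the half-edges of $F$ as selected at time 0, which changes only terms $O(1)$. So \eqref{cf2} holds with the same right-hand side. This proves \eqref{transfer}, and with it Theorems~\ref{t:size} and \ref{t:clt} for $G$. \qed

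\appendix
\section{The giant component}\label{s:giant}

Here $\sS=\{1,\dots,n\}$ and $P\equiv1$, and we define $\theta,z,H,\sigma,\kappa,s$ accordingly. Let $n_1$ be the number of vertices of degree 1. Let $|\cC_1|\ge|\cC_2|$ be the numbers of vertices in the two largest components.

\begin{theorem}\label{t:giant}
Suppose that $\ell=O(n)$, $n_1\ge cn$, $\Ro>1$ and $\theta H\to\infty$. The following hold for $G^*$, and also for $G$ if $\sum_id_i^2=O(n)$.
\begin{enumerate}
\item[(i)] $|\cC_1|=(1+\op(1))z$ and $|\cC_2|=\op(z)$.
\item[(ii)] Under \textup{(D6)}, \eqref{cf} holds for $|\cC_1|$, without conditioning. If also $\Delta=o(\ell\theta)$, then $(|\cC_1|-z)/s\dto N(0,1)$ if and only if
\begin{equation}\label{lindgiant}
\sum_{i:\,d_i>\delta\sigma}d_i^2q_i(1-q_i)=o(\sigma^2)\qquad\text{for every }\delta>0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (D1)--(D5) hold. Take $F=\emptyset$ or, for the simple graph, $F$ as in Section~\ref{s:simple}. As in \cite{JL}, we restart the exploration whenever there is no active half-edge, including at time 0. A restart infects the first uninfected vertex of largest degree. Let $E(u):=\sum d_i(1-J_i(u))$, summed over the vertices outside $V(F)$ used for restarts so far. The number of active half-edges is then $A^*=A+E+E_F$, where $|E_F|$ is at most the right-hand side of \eqref{AF}.

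Suppose that $\Delta\theta\to\infty$. The vertex $i$ chosen first is infected from time 0. So, until a clock of $F$ rings, \eqref{lower} holds for $A^*$ with $J_i(u)$ replaced by 1. W.h.p.\ the term of $i$ is then at least $c\Delta\gg1/\theta$ for all $u\le\theta_1/2$. Hence the first component is completed at a time $T'$ with $\theta/T'=\Op(1)$. W.h.p.\ $E(T')=0$, and the component has $N(T')+O(1)$ vertices.

Suppose instead that $\Delta\theta=O(1)$. Then $\sigma^2\ge cH/\theta$ by \eqref{Horder}, so $1/\theta=o(\sigma)$. Also $E_F=O(1/\theta)$. Just before a restart, $A\le-E_F$. So by \eqref{lin}, the last restart before $\theta_1$ is at a time $T_1=\Op(1/H)$. Just after it, $A^*=O(\Delta)$, so $E(T_1)=\Op(1/\theta)$ by \eqref{lin} again. The process $E$ does not increase until the current component is completed, at a time $T'\ge\theta_1$. Earlier components contain at most
\[
B(T_1)+E(T_1)+O(1)=\Op(\ell/H+1/\theta)=\op(\kappa\sigma)
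\]
vertices. So this component has $N(T')+\op(\kappa\sigma)$ vertices.

In both cases $T'<u_*$ w.h.p., because $A(u_*)\le-cH$, and $A(T')=\op(\sigma)$. Let $\cC^*$ be the first component found with more than $z/2$ vertices, if there is one. It depends only on the multigraph. By Lemma~\ref{l:end}, $|\cC^*|$ satisfies \eqref{Zlin} with error $\op(\kappa\sigma)$ and without conditioning. So $|\cC^*|=(1+\op(1))z$. Under (D6), the arguments of Sections~\ref{s:clt} and \ref{s:simple} give (ii) for $|\cC^*|$; here \eqref{lind} reduces to \eqref{lindgiant}.

It remains to show that all other components have $\op(z)$ vertices, and it suffices to do so for $G^*$. Choose $m$ with $m\theta\to\infty$ and $m=o(H)$, and infect $m$ random vertices. Then $\lI=\op(H)$, and the function \eqref{f} increases by at most $\lI$. By \eqref{fexp}, its zero becomes $(1+\op(1))\theta$. By Theorem~\ref{t:size}, the components containing these vertices have at most $(1+\op(1))z$ vertices in total. A given component with at least $\delta z$ vertices is missed with probability at most $e^{-\delta mz/n}\to0$. So w.h.p.\ there is no such component besides $\cC^*$.
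\end{proof}

In \cite{HJL}, the degree $D_n$ of a random vertex converges in distribution to a limit with an atom at 1, $\E D_n^2=O(1)$, and $\eps:=\Ro-1$ satisfies
\begin{equation}\label{hjl}
n^{-1/3}(\E D_n^3)^{2/3}\ll\eps\ll1.
\end{equation}

\begin{corollary}
Under these assumptions, for both $G^*$ and $G$, $(|\cC_1|-z)/s\dto N(0,1)$ if and only if \eqref{lindgiant} holds. This is the case if $\E D_n^3=O(1)$, and also if $d_i\asymp(n/i)^{1/\gamma}$ with $2<\gamma<3$.
\end{corollary}

\begin{proof}
By \eqref{root}, $\eps\ell\theta=\sum_id_i((d_i-1)\theta-\psi_i(\theta))$. Hence
\[
H\le\eps\ell\theta\le\theta^2\sum_id_i^3.
\]
The first inequality gives $\kappa\ge c/\eps$, so (D6) holds. If $\theta H=O(1)$, then \eqref{Horder} gives $\theta^3\sum_id_i^3=O(1)$. The second inequality then gives $\eps\ell=O((\sum_id_i^3)^{2/3})$, contrary to \eqref{hjl}. So $\theta H\to\infty$, and $\Delta=o(\ell\theta)$ by Remark~\ref{r:auto}. Thus Theorem~\ref{t:giant} applies.

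If $\E D_n^3=O(1)$, then $\theta\ge c\eps$, so $\sigma^2\ge\ell\theta\gg n^{2/3}\ge c\Delta^2$. For the power law, $\theta H\le\theta^3\sum_id_i^3\le C(n\theta^\gamma)^{3/\gamma}$, so $n\theta^\gamma\to\infty$. There are at least $cn\theta^\gamma$ vertices with $d_i\theta\asymp1$. Hence $\sigma^2\ge cn\theta^{\gamma-2}\gg n^{2/\gamma}\asymp\Delta^2$.
\end{proof}

\begin{example}
The assumptions of \cite{HJL} do not imply asymptotic normality. Take $k=\lfloor m^{1/10}\rfloor$ vertices of degree $\Delta=\lfloor m^{2/5}\rfloor$, $m$ vertices of degree 3, and $n_1$ vertices of degree 1. Define $\theta^*\sim(\log k)/\Delta$ by $k(1-\theta^*)^\Delta=1$. We have
\[
\frac{f(u)}u=k\Delta\frac{1-(1-u)^{\Delta-1}}u+3m(2-u)-\ell.
\]
Choose $n_1$ so that $\ell$ is even and $|f(\theta^*)/\theta^*|\le1$. Then $n_1=3m+o(k\Delta^2)$, so $\E D_n^2=O(1)$ and $\eps\asymp k\Delta^2/m\asymp m^{-1/10}$. The left-hand side of \eqref{hjl} has order $k^{2/3}\Delta^2/m$, so \eqref{hjl} holds.

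The slope of $f(u)/u$ is at most $-3m$. Hence $\theta=\theta^*+O(1/m)$ and $k(1-\theta)^\Delta\to1$. So the number of vertices of degree $\Delta$ with $J_i=0$ converges in distribution to a Poisson variable $\Pi$ with mean 1. Since $\ell\theta=O(m^{3/5}\log m)=o(\Delta^2)$, \eqref{etaprime} shows that all other contributions to $\Xi$ are negligible, and that $s\sim\kappa\Delta$. By Theorem~\ref{t:giant}, for both $G^*$ and $G$,
\[
\frac{|\cC_1|-z}{\kappa\Delta}\dto1-\Pi.
\]
By the convergence of types theorem, no other normalisation gives a non-degenerate normal limit.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ball} F. Ball, Central limit theorems for SIR epidemics and percolation on configuration model random graphs. \emph{Ann. Appl. Probab.} 31 (2021); arXiv:1812.03105.

\bibitem{BR} A. D. Barbour and A. R\"ollin, Central limit theorems in the configuration model. \emph{Ann. Appl. Probab.} 29 (2019), 1046--1069.

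\bibitem{Clancy} D. Clancy, Jr., Epidemics on critical random graphs with heavy-tailed degree distribution. arXiv:2104.05826.

\bibitem{DHL} S. Dhara, R. van der Hofstad and J. S. H. van Leeuwaarden, Critical percolation on scale-free random graphs: new universality class for the configuration model. \emph{Comm. Math. Phys.} 382 (2021); arXiv:1909.05590.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{HJL} R. van der Hofstad, S. Janson and M. Luczak, Component structure of the configuration model: barely supercritical case. \emph{Random Structures Algorithms} 55 (2019); arXiv:1611.05728.

\bibitem{JansonSimple} S. Janson, The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009), 205--225.

\bibitem{JansonCLT} S. Janson, Asymptotic normality in random graphs with given vertex degrees. \emph{Random Structures Algorithms} 56 (2020); arXiv:1812.08063.

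\bibitem{JL} S. Janson and M. Luczak, A new approach to the giant component problem. \emph{Random Structures Algorithms} 34 (2009), 197--216.

\bibitem{JLW} S. Janson, M. Luczak and P. Windridge, Law of large numbers for the SIR epidemic on a random graph with given degrees. \emph{Random Structures Algorithms} 45 (2014); arXiv:1308.5493.

\bibitem{JLWH} S. Janson, M. Luczak, P. Windridge and T. House, Near-critical SIR epidemic on a random graph with given degrees. \emph{J. Math. Biol.} 74 (2017); arXiv:1501.05798.

\bibitem{ML} A. Martin-L\"of, The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.} 35 (1998), 671--682.

\bibitem{NH} T. Nogawa and T. Hasegawa, Non-Gaussian limit distributions of giant-component sizes in inhomogeneous networks. arXiv:2611.13683.

\bibitem{Riordan} O. Riordan, The phase transition in the configuration model. \emph{Combin. Probab. Comput.} 21 (2012); arXiv:1104.0613.

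\end{thebibliography}

\end{document}
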